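\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Machine-Learning to Trust Too Much:\\ A Folk Theorem without Individual Rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which outcomes can patient players sustain when they predict each other with models that penalize complexity? I answer this question for Spiegler's (2025) ML equilibrium, in repeated games that satisfy the usual full-dimensionality condition. Let $c$ be the penalty, $\delta$ the discount factor and $m$ the number of actions per player. As $c\to0$ and $\delta\to1$, the set of equilibrium payoffs converges to the feasible and individually rational set if $c/(1-\delta)^m\to0$, and to the \emph{entire} feasible set if $c/(1-\delta)^m\to\infty$. At a fixed small penalty, patient players come within $O(c)$ of every feasible payoff, however many payoff states there are. Thus they can sustain nearly full cooperation, and they can also be held far below their minmax payoffs. Training on cross-entropy moves the threshold from $(1-\delta)^m$ to $(1-\delta)^{(m+1)/2}$, and no loss function in a broad class does better.
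\end{abstract}

\section{Introduction}

A firm that sets prices against long-run rivals may rely on a machine-learning (ML) model to forecast their conduct. The model is trained on market data, the data are generated by firms that act on similar forecasts, and the training procedure ignores patterns that add little to predictive accuracy. What can such firms sustain? Does the preference for simple models obstruct collusion, and does it leave its users open to exploitation?

Spiegler (2025) proposed an equilibrium concept for studying how such forecasts affect long-run cooperation. Players best-reply to a belief that averages behavior within the cells of a partition of contingencies. The partition minimizes mean squared prediction error plus a cost $c$ per cell. He analyzed an overlapping-generations trust game with one-period recall, and identified two obstacles to cooperation. An effective threat is seldom carried out, so the model may overlook it. And the model may merge predictions that are close to each other but create different incentives. In his game these obstacles are severe: for generic payoffs, the cooperation rate tends to zero as the number of payoff states grows. He offered the game as a template for dynamic interactions at large, and left open what happens in general games with many actions.

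This paper characterizes ML equilibrium payoffs in general repeated games, and the conclusion is the opposite one. The first obstacle costs a payoff of order $c$. The second can be avoided altogether. What matters most is a third effect. The model is judged on predictions one period ahead, whereas a patient player uses it to evaluate a long future. An error too small to justify another cell can change that evaluation completely. A player may then accept losses indefinitely, in anticipation of a reward that does not come.\bigskip

\noindent\textit{Preview of model and results}

\noindent Long-lived players with discount factor $\delta$ repeat a finite game, whose payoffs depend on a commonly observed state. Monitoring is perfect and there is a public randomization device. Each player's strategy is predicted by Spiegler's penalized partition, trained on the distribution of contingencies that equilibrium play generates.

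The main result, Theorem \ref{thm main}, is a phase transition. Suppose each player has $m$ actions, $c$ is small and $\delta$ is near one. If $c$ is much smaller than $(1-\delta)^m$, the equilibrium payoffs are approximately those of the classical folk theorem. If $c$ is much larger than $(1-\delta)^m$, they approximately fill the feasible set: individual rationality no longer restricts anything. Both halves come from finite bounds that do not depend on the number of payoff states.

For a fixed small penalty, sufficiently patient players are always on the second side of the threshold. They can approach every feasible payoff to within $O(c)$, and this order is exact. In a finite pricing game that meets the dimensionality condition, the firms can earn nearly the monopoly profit in every demand state. A firm can also make large losses, even if it could secure zero by not selling.

I then consider two variations. The first changes the training loss. Under cross-entropy the threshold is $(1-\delta)^{(m+1)/2}$. Under every loss in a broad class, all feasible payoffs are approachable above that threshold. Hence cross-entropy protects its users better than squared error does, and no loss in the class protects arbitrarily patient users. The second variation shows that duplicating one player's actions can make his opponent exploitable.\bigskip

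\noindent\textit{Related literature}

\noindent The solution concept is due to Spiegler (2025), and I adapt it to long-lived players. It builds on the analogy-based expectations of Jehiel (2005). Jehiel and Weber (2025) derive analogy partitions from clustering in normal-form games, and Jehiel and Mohlin (2024) derive them from a bias-variance trade-off. Spiegler and Waizmann (2026) select partitions by cross-validation in static games. As far as I know, this literature contains no characterization of payoffs in general repeated games. That coarse beliefs can be exploited is known from Ettinger and Jehiel (2010), and bets between agents who disagree are studied by Eliaz and Spiegler (2007). In the present paper the coarseness is chosen optimally and vanishes in the limit. The contribution is to show that it can still overturn individual rationality, and to find the exact scale at which it does.

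The idea that complexity costs force threats onto the path of play goes back to Rubinstein (1986), Abreu and Rubinstein (1988) and Spiegler (2005). Work on algorithmic collusion has mostly studied learning dynamics, e.g., Calvano et al.\ (2020), Askenazi-Golan et al.\ (2026) and Wang and Wu (2026). The last of these has players test and revise beliefs about opponents, with a tolerance tight enough to yield approximate Nash equilibria. Theorem \ref{thm main} says how small a complexity penalty must be for the payoff restrictions of Nash equilibrium to survive.

My construction combines the methods of Fudenberg and Maskin (1986), Abreu et al.\ (1990) and Fudenberg et al.\ (1994) with statistical reviews in the style of Radner (1985). The compounding of one-step errors is familiar in model-based reinforcement learning, through the simulation lemma of Kearns and Singh (2002) and the ``objective mismatch'' of Lambert et al.\ (2020). My converse uses a total-variance argument of the kind found in Azar et al.\ (2013) and Sugaya and Wolitzky (2023), together with covering estimates as in quantization theory (Graf and Luschgy (2000)). Its cross-entropy version uses the chain rule for relative entropy, as in Gossner (2011).

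\section{A Model}

There are $n\geq2$ players. Player $j$ has a finite set $A_j$ of $m_j\geq2$ actions. A payoff state $\theta$ is drawn once from a finite set $\Theta$, according to a full-support prior $\mu$, and everyone observes it. Stage payoffs are $u_i(\theta,a)\in[0,1]$. Each period $t=0,1,\ldots$ opens with a public signal $\omega_t$, drawn independently and uniformly from $[0,1]$. The players then act simultaneously and observe the action profile $a_t$.

A \textit{contingency} is a list $h=(\theta,\omega_0,a_0,\ldots,a_{t-1},\omega_t)$. A strategy $\sigma_j$ measurably assigns a mixed action $\sigma_j(h)\in\Delta(A_j)$ to every contingency. Player $i$'s payoff in state $\theta$ under the profile $\sigma$ is
\[
U_i(\theta)=(1-\delta)\,\E_\sigma\Big[\sum_{t\geq0}\delta^tu_i(\theta,a_t)\,\Big|\,\theta\Big].
\]

The \textit{training distribution} $p_\sigma$ is obtained by drawing a date $t$ with probability $(1-\delta)\delta^t$ and taking the contingency that $\sigma$ generates at that date. This is the stationary distribution of contingencies in a population where a relationship ends with probability $1-\delta$ each period and is replaced by a fresh one. An expectation $\E$ of a function of $h$ refers to $p_\sigma$ unless I say otherwise.\bigskip

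\noindent\textit{Benchmark: The folk theorem}

\noindent Let $F(\theta)$ be the convex hull of the stage payoff vectors in state $\theta$. Player $i$'s minmax payoff is $\underline v_i(\theta)=\min_{x_{-i}}\max_{a_i}u_i(\theta,a_i,x_{-i})$, where the opponents mix independently. The feasible and individually rational set is
\[
F^*(\theta)=\{v\in F(\theta):v_i\geq\underline v_i(\theta)\text{ for all }i\}.
\]
Every Nash equilibrium payoff lies in $F^*(\theta)$. If this set has an interior point, subgame-perfect equilibrium payoffs converge to it as $\delta\to1$ (Fudenberg and Maskin (1986)). I call $z$ a \textit{$\rho$-interior point} in state $\theta$ if $F^*(\theta)$ contains the closed Euclidean ball of radius $2\rho$ around $z$. $\blacksquare$\bigskip

A predictive model of player $j$ is a finite measurable partition $\Pi_j$ of the contingencies into cells of positive $p_\sigma$-probability. The prediction $\hat\sigma_j(h)$ is the mean of $\sigma_j$ in the cell that contains $h$. The model is scored by
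\[
V_{c,\sigma}(\Pi_j)=c\,|\Pi_j|+\E\,D\big(\sigma_j(h),\hat\sigma_j(h)\big),
\]
where $c>0$. Until Section \ref{sec loss}, the loss is the squared error $D(x,q)=\frac12\|x-q\|^2$, with $\|\cdot\|$ the Euclidean norm. For two actions, this is exactly Spiegler's criterion.

\begin{definition}[ML-optimality]
$\Pi_j$ is ML-optimal if it minimizes $V_{c,\sigma}$. It is strongly ML-optimal if, in addition, at every contingency $h$, on or off the path, $\hat\sigma_j(h)$ minimizes $D(\sigma_j(h),\cdot)$ among the predictions of the cells.
\end{definition}

\begin{definition}[ML equilibrium]
A profile $(\sigma_j,\Pi_j)_j$ is an ML equilibrium (MLEQ) if:\\
$(i)$ every $\Pi_j$ is ML-optimal;\\
$(ii)$ at every contingency, $\sigma_i$ maximizes player $i$'s continuation payoff under the belief that each opponent $j$ independently follows $\hat\sigma_j$.\\
It is strong (SMLEQ) if every $\Pi_j$ is strongly ML-optimal.
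\end{definition}

All the equilibria I construct are strong, and all the impossibility results apply to every MLEQ. I write $\hat U_i(\theta)$ for player $i$'s \textit{subjective} payoff, which is computed from $(\sigma_i,\hat\sigma_{-i})$. The term ``equilibrium payoff'' always refers to the true payoff $U$.\bigskip

\noindent\textit{A sufficient condition for ML-optimality}

\noindent Squared error has the following two properties, the second with $\alpha=\frac12$.

\begin{itemize}
\item[(L1)] $D(x,x)=0$, and for every random mixed action $x$, the expectation of $D(x,q)$ is minimized when $q$ is the mean of $x$.
\item[(L2)] $D(x,q)\geq\alpha\|x-q\|^2$ for all $x,q$.
\end{itemize}

\noindent By (L1), an ML-optimal partition does at least as well as any measurable prediction rule $q(h)$ that takes at most $N$ values:
\begin{equation}\label{eq rule}
V_{c,\sigma}(\Pi_j)\leq cN+\E\,D\big(\sigma_j(h),q(h)\big).
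\end{equation}
Indeed, we can partition the contingencies into the level sets of $q$ and attach the null ones to any other cell. The next lemma certifies that a given partition is globally optimal. All proofs are in the Appendix.

\begin{lemma}\label{lem cluster}
Assume (L1) and (L2). Suppose $\sigma_j$ takes finitely many values, each with $p_\sigma$-probability at least $p$. Group these values into clusters, such that values in different clusters are at least $s$ apart. Let $\Pi_j$ classify each $h$ by the cluster of $\sigma_j(h)$. If $\alpha ps^2\geq8c$, and each cell contributes at most $c$ to the expected loss, then $\Pi_j$ is strongly ML-optimal.
\end{lemma}

\noindent\textit{Discussion}

\noindent The model departs from Spiegler's in three ways: players are long-lived, they recall the whole history, and they have a public signal. These are the standard assumptions of the folk theorem. As in his model, one partition must cover all payoff states at once, complexity is the number of cells, and $c$ is a primitive.

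Players take their forecasts as given during a relationship. The forecasts are exactly calibrated: conditional on any prediction, the opponent's actions occur with the predicted frequencies. Moreover, the equilibrium partitions below are optimal among \emph{all} partitions. They therefore remain optimal within any smaller class of models that contains them.

\section{Examples}

The first example shows how to make a threat visible to the model. The second shows how the model can mislead its user. For readability, payoffs in this section are not normalized to $[0,1]$.

\subsection{Example I: Trust in many states}

Consider Spiegler's own game, in which player $t$ earns $a_{t+1}-\theta a_t$ and $a=1$ means trust. Change it by letting each player see the full record of play, and a public signal that is red with probability $2c\leq\frac12$ and green otherwise. A player is \textit{required} to trust if his signal is green and his predecessor did not breach. To \textit{breach} is to withhold trust when it is required. Let players trust exactly when required.

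This strategy takes only the values $1$ and $0$, with long-run frequencies $1-2c$ and $2c$. Separating them costs $c$ and saves a squared error of $2c(1-2c)\geq c$. So the two-cell partition is strongly ML-optimal, and beliefs are correct. A player who is required to trust earns $1-2c-\theta$ by complying and $0$ by breaching. Any other player has no influence on his successor, and withholds trust.

Hence, if $\max\Theta\leq1-2c$, the cooperation rate is $1-2c$ in every state, regardless of $|\Theta|$. The red periods are \textit{drills}: they display the punishing action often enough to earn it a cell, and that cell serves all states. The collapse of trust in Spiegler's game therefore depends on its information structure. There, cooperation requires exact indifference, so different states need different predictions.

\subsection{Example II: Misplaced trust}

Two long-lived players repeat the Prisoner's Dilemma $u_i=a_j-a_i/2$, where $a_i\in\{0,1\}$. Minmax payoffs are zero. Fix $c\leq10^{-3}$ and let $\varphi=100c$.

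In the initial phase, the signal tells player 2 to trust with probability $0$, $\frac1{10}$ or $1$. These instructions have probabilities $1-2\varphi$, $\varphi$ and $\varphi$. Player 1 is told to trust, with one exception. If player 2 was told to mix and did not trust, a public lottery excuses her for the next period with probability $1/(2\delta)$, and she then withholds trust.

If anyone who is told to trust for sure fails to do so, trust ends forever. Otherwise, if player 2 trusts when told not to, the players enter a \textit{partnership}. There both are told to trust in every period, under the same threat. On the path of play, the initial phase never ends.

By Lemma \ref{lem cluster}, it is strongly ML-optimal to pool the values $0$ and $\frac1{10}$ of player 2's strategy and to isolate the value $1$. The pooled cell contributes at most $\varphi/100=c$ to the loss, and its prediction is $\eta=\varphi/[10(1-\varphi)]$. Player 1 is excused with frequency $45c$, so by the same lemma she is predicted perfectly.

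Player 2 is indifferent when he mixes, because either action costs him $(1-\delta)/2$. His payoff in the initial phase is close to $1-\varphi$, while the partnership gives him $\frac12$ and a breakdown gives him $0$. So he complies when $\delta$ is near one.

Player 1 believes that the partnership starts with probability $(1-2\varphi)\eta>0$ in every period. As $\delta\to1$, her subjective value of complying tends to $\frac12$, while she values a breakdown at $\eta<\frac12$. She strictly prefers to keep trusting. The partnership is self-enforcing as well, so we have an SMLEQ.

Player 1's true payoff is $-\frac12+132.5c$. She expects nearly the payoff of mutual trust, and receives nearly the worst payoff in the game. Her model does not notice, because the kind of trust she is waiting for is pooled with a kind that does occur.

\section{General Results}

Define player $i$'s \textit{exposure} as
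\begin{equation}\label{eq exposure}
r_i=\max_{j\neq i}\frac{c^{1/k_j}}{1-\delta},\qquad\text{where }k_j=m_j.
\end{equation}
The main result is stated for a single payoff state, which I drop from the notation. The two propositions behind it allow any number of states.

\begin{theorem}\label{thm main}
Suppose $F^*$ has an interior point. Along any sequence with $c\to0$ and $\delta\to1$, the set of MLEQ payoffs and the set of SMLEQ payoffs both converge in the Hausdorff metric\\
$(i)$ to $F^*$, if $r_i\to0$ for every $i$;\\
$(ii)$ to $F$, if $r_i\to\infty$ for every $i$.\\
When every player has $m$ actions, these two conditions are $c/(1-\delta)^m\to0$ and $c/(1-\delta)^m\to\infty$.
\end{theorem}

The first proposition constructs the equilibria. In it, $z$ is what the players expect to get and $v$ is approximately what they do get. Any player with high exposure can be assigned an arbitrary gap between the two.

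\begin{proposition}\label{prop construct}
Fix the action sets and $\rho>0$. There is a constant $C\geq1$, independent of $\Theta$, $\mu$ and $u$, with the following property. Let $\varepsilon\in(0,1)$, $c\leq\varepsilon/C$ and $1-\delta\leq1/C$. For each $\theta$, let $v(\theta)$ be feasible and let $z(\theta)$ be $\rho$-interior. Suppose that for every player $i$,
\[
\text{either}\quad r_i\geq C/\varepsilon^2\qquad\text{or}\quad v_i(\theta)=z_i(\theta)\text{ for all }\theta.
\]
Then there is an SMLEQ with $\hat U_i(\theta)=z_i(\theta)$ and $|U_i(\theta)-v_i(\theta)|\leq\varepsilon$ for all $i$ and $\theta$. If $v=z$, there is such an equilibrium with correct beliefs, so that $U=v$.
\end{proposition}

The logic is as follows. Most periods deliver the target $v$. The rest are drills, in which players use mixed actions from a fixed list. The list contains the actions needed for punishments, and these are predicted exactly. It also contains pairs of nearby mixed actions, which the optimal model pools. After a long block of periods, a statistical test compares the opponent's actions with the model's predictions. An exposed player's continuation payoff is adjusted if the predictions pass. She is nearly sure that they will, and in truth they nearly always fail.

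The exponent has a geometric source. Place pairs of width about $1/K$ along a face of the simplex, where some action has probability about $1/K$. There is room for about $K^{m-2}$ pairs. The gain from splitting one pair, and the loss from merging two, are both of order $K^{-m}$. So this pooling can be made optimal when $K$ is about $c^{-1/m}$. A test detects the resulting errors in about $K$ periods, which is short relative to the horizon when $c^{1/m}\gg1-\delta$.

The second proposition shows that no other strategy profile does substantially better at misleading a player.

\begin{proposition}\label{prop bound}
There is a constant $C$, which depends only on the action sets, such that in every MLEQ and for every player $i$, $\hat U_i(\theta)\geq\underline v_i(\theta)$ for all $\theta$, and
\[
\sum_\theta\mu(\theta)\,\big|U_i(\theta)-\hat U_i(\theta)\big|\leq C\sqrt{r_i}.
\]
\end{proposition}

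A bound on the overall prediction error would not be enough for this result. That error can be of order $c^{1/(m+1)}$, which exceeds $c^{1/m}$. The proof shows that errors are dangerous mainly when they concern rare actions, and that an optimal partition is accurate in precisely that part of the simplex.

Now hold the penalty fixed. Setting $\varepsilon=Cc$ in Proposition \ref{prop construct}, and using $k_j\geq2$, we obtain the following.

\begin{corollary}\label{cor fixed}
Suppose every state has a $\rho$-interior point, and let $C$ be as in Proposition \ref{prop construct}. If $c<1/C$ and $1-\delta\leq c^{5/2}$, then for any feasible payoffs $v(\theta)$ there is an SMLEQ with $|U_i(\theta)-v_i(\theta)|\leq Cc$ for all $i$ and $\theta$.
\end{corollary}

Thus, the number of payoff states places no limit on cooperation. The remaining gap of order $c$ is the price of making threats visible, and it cannot be avoided.

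\begin{proposition}\label{prop linear}
Let there be one state. Suppose the pure profile $a^*$ is not a Nash equilibrium of the stage game, and $u(a^*)$ is outside the convex hull of the payoffs of the other profiles. Then there is $\kappa>0$ such that for all $c\leq1$ and all $\delta$, every MLEQ payoff is at distance at least $\kappa c$ from $u(a^*)$.
\end{proposition}

\section{Two Variations}

The threshold in Theorem \ref{thm main} depends on the training loss and on the number of actions. I examine each in turn.

\subsection{Other Loss Functions}\label{sec loss}

Call a Borel loss $D$ with values in $[0,\infty]$ \textit{regular} if, for some $\alpha\in(0,1]$, it satisfies (L1), (L2) and the following condition.

\begin{itemize}
\item[(L3)] $D(x,q)\leq\|x-q\|^2/\alpha$ whenever all coordinates of $x,q\in\Delta(A_j)$ are at least $1/(4m_j)$.
\end{itemize}

\noindent Property (L1) says that $D$ rewards honest probability forecasts. The other two say that it is roughly quadratic away from the boundary of the simplex. The leading example besides squared error is training by \textit{cross-entropy}, which amounts to
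\[
D(x,q)=\sum_ax(a)\ln\frac{x(a)}{q(a)}.
\]
Here (L2) follows from Pinsker's inequality, and (L3) from $D(x,q)\leq\sum_a(x(a)-q(a))^2/q(a)$.

\begin{theorem}\label{thm loss}
Define exposure by (\ref{eq exposure}) with $k_j=(m_j+1)/2$.\\
$(i)$ Under every regular loss, Proposition \ref{prop construct} holds, with $C$ also depending on $\alpha$. So does Theorem \ref{thm main}$(ii)$.\\
$(ii)$ Under cross-entropy, Proposition \ref{prop bound} and Theorem \ref{thm main}$(i)$ hold as well.
\end{theorem}

In a game with two actions per player, individual rationality is assured when $c\ll(1-\delta)^2$ under squared error, and already when $c\ll(1-\delta)^{3/2}$ under cross-entropy. The difference grows with the number of actions. Cross-entropy is sensitive to errors about rare actions, so it closes the opening that squared error leaves near the faces of the simplex. But errors in the interior remain under every regular loss. By part $(i)$, none of these losses improves on the exponent $(m+1)/2$.

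\subsection{Duplicating Actions}

Spiegler (2025) shows by example that payoff-equivalent copies of actions can make trust easier to sustain. In repeated games they also determine who can be exploited, because a player's exposure depends on her \emph{opponents'} action sets.

Return to squared error and the game of Example II. Give player 2 copies of his actions, so that he has $m>2$ in total. Let $c\to0$ and $\delta\to1$ with
\[
(1-\delta)^m\ll c\ll(1-\delta)^2.
\]
Without the copies, equilibrium payoffs would converge to $F^*$. With them, $r_1\to\infty$ and $r_2\to0$. By Proposition \ref{prop bound}, player 2 still secures his minmax payoff of zero in the limit. But Proposition \ref{prop construct}, applied after rescaling payoffs to $z=(\frac14,\frac12)$ and $v=(-\frac14,\frac12)$, shows that player 1 can be held near $-\frac14$. The copies let player 2 vary his behavior in so many ways that her model cannot afford to track them all precisely.

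\section{Conclusion}

For patient players in full-dimensional repeated games, a small complexity penalty does little to prevent cooperation or collusion. Its larger effect is to remove the guarantee that a player earns what she could secure on her own. Whether the guarantee survives depends on a single comparison between the penalty and a power of the discount rate. The power is determined by the training loss and the number of actions.

These results describe what is possible in equilibrium, and do not say which equilibrium a learning process would select. I have not determined the limit set when exposure converges to a finite positive number, or fully characterized it when only some players are exposed. Games without an interior point, imperfect monitoring, and training on finite samples also remain open.

\bigskip
\noindent{\LARGE Appendix: Proofs}\bigskip

\noindent Throughout, $\gamma=1-\delta$, and $\mathbf e$ with a subscript is a unit coordinate vector. The lattice $\Lambda_K$ consists of a player's mixed actions whose coordinates are multiples of $1/K$. The symbol $C'$ denotes a constant that may change from line to line. It depends only on the action sets and, where they appear, on $\rho$ and $\alpha$.\bigskip

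\noindent{\large Lemma \ref{lem cluster}}

\noindent Let $\ell_k\leq c$ be the contribution of cluster $k$ to the expected loss, so that $V_{c,\sigma}(\Pi_j)=\sum_k(c+\ell_k)$. Take any other partition, with set of predictions $Z$. For each value $x$ of $\sigma_j$, let $q(x)$ minimize $D(x,\cdot)$ over $Z$. The score of that partition is at least
\[
c|Z|+\sum_xp_\sigma(\sigma_j=x)\,D(x,q(x)).
\]
I assign at least $c+\ell_k$ of this sum to each cluster $k$.

If $\|q(x)-x\|\geq s/2$ for some $x$ in the cluster, the loss at $x$ alone is at least $\alpha ps^2/4\geq2c\geq c+\ell_k$. Otherwise, all the predictions $q(x)$ used by the cluster lie in its open $s/2$-neighborhood. These neighborhoods are disjoint, so the cluster can be charged $c$ for each such prediction without double counting. If it uses two or more, it is charged at least $2c\geq c+\ell_k$. If it uses one, it is charged $c$, and by (L1) it incurs a loss of at least $\ell_k$. Hence $\Pi_j$ is ML-optimal.

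Suppose some value $x$ had a strictly lower loss under another cell's prediction. Since $x$ has positive probability, switching to that prediction whenever $\sigma_j(h)=x$ would contradict (\ref{eq rule}). The cell of $h$ depends only on $\sigma_j(h)$, so every contingency is optimally assigned. $\blacksquare$\bigskip

\noindent{\large A folk theorem on a grid}

\noindent I need the classical folk theorem in a form that is uniform over games and uses finitely many mixed actions. The argument is standard.

\begin{lemma}\label{lem grid}
There are an integer $L$ and $\gamma_0>0$, depending only on $\rho$ and the action sets, with the following property. If $z$ is $\rho$-interior in state $\theta$ and $\gamma\leq\gamma_0$, then every $w$ with $\|w-z\|\leq\rho$ is the payoff of a subgame-perfect equilibrium in state $\theta$ whose mixed actions all belong to $\Lambda_L$.
\end{lemma}

\noindent\textbf{Proof}: Drop $\theta$. Since $z$ is $\rho$-interior, $\underline v_i\leq z_i-2\rho$ for all $i$, and $\max_a\lambda\cdot(u(a)-z)\geq2\rho$ for every unit vector $\lambda$. Take $L\geq4\sum_jm_j/\rho$. By rounding a minmax profile, for each $i$ we obtain grid actions $x_{-i}$ such that
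\[
g_i^*:=\max_{a_i}u_i(a_i,x_{-i})\leq z_i-7\rho/4.
\]
Every point of the ball is the mean of a public lottery over two boundary points. So it suffices to deliver each promised payoff $w=z+\rho\lambda$, $\|\lambda\|=1$, with continuation promises in the ball. Let $\zeta=\rho/(4\sqrt n)$.

\textit{Case 1}: $\|\lambda+\mathbf e_i\|\leq\zeta$ for some $i$. The opponents play $x_{-i}$, and $i$ plays a pure myopic best reply. After any profile $a$, the next promise is $w'=(w-\gamma g)/\delta$, where $g_i=g_i^*$ and $g_j=u_j(a)$ for $j\neq i$. Each $j\neq i$ gets $w_j$ whatever he plays. Player $i$ gets at most $w_i$, with equality if he complies. Also, $\lambda\cdot(g-z)\geq7\rho/4-\zeta\sqrt n=3\rho/2$.

\textit{Case 2}: Otherwise, $1+\lambda_i=\|\lambda+\mathbf e_i\|^2/2>\zeta^2/2$ for all $i$. The players use a pure profile that maximizes $\lambda\cdot u$. Let $g$ be its payoff vector. The next promise is $z-\rho\mathbf e_i$ after a unilateral deviation by $i$, and $w'=(w-\gamma g)/\delta$ in all other cases. A deviation yields at most $\gamma+z_i-\rho$, which is at most $w_i$ if $\gamma\leq\rho\zeta^2/2$.

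In both cases, $w'-z=\rho\lambda+(\gamma/\delta)(w-g)$, with $\lambda\cdot(w-g)\leq-\rho/2$ and $\|w-g\|^2\leq n$. Therefore
\[
\|w'-z\|^2\leq\rho^2-(\gamma/\delta)\rho^2+n(\gamma/\delta)^2\leq\rho^2
\]
whenever $\gamma/\delta\leq\rho^2/n$. Iterating defines a strategy profile. It is measurable, since only finitely many promises can arise at each date. It delivers $w$, and no one-shot deviation is profitable. $\blacksquare$\bigskip

\noindent{\large Proposition \ref{prop construct}, for squared error and for every regular loss}

\noindent I treat two cases together. In case (S), $D$ is squared error, $\alpha=\frac12$ and $k_j=m_j$. In case (R), $D$ is any regular loss and $k_j=(m_j+1)/2$. The constant $C$ in the statement is chosen last, large enough for each step below.

Take $L$ from Lemma \ref{lem grid}, and put $\varphi=\varepsilon\rho/(8n)$. Note that $\rho\leq\frac14$, so $\varphi\leq\varepsilon/8$. Call $i$ \textit{exposed} if $v_i(\theta)\neq z_i(\theta)$ for some $\theta$. For each exposed $i$, choose $j(i)\neq i$ that attains the maximum in (\ref{eq exposure}). Let $J$ be the set of chosen players. Then
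\begin{equation}\label{eq J}
\gamma\,c^{-1/k_j}\leq\varepsilon^2/C\qquad\text{for all }j\in J.
\end{equation}

\noindent\textbf{Step 1}: \textit{The drills.}\smallskip

\noindent Fix $j\in J$ and two of his actions $b,b'$. Write $m=m_j$ and $k=k_j$. For a multiple $K$ of $L$, define a set $Y$ and numbers $d,\bar y$ as follows:
\[
\begin{array}{llll}
\text{(S)} & Y=\{y\in\Lambda_K:y(b)=1/K,\ y(b')\geq1/K\}, & d=m-2, & \bar y=1/K;\\[3pt]
\text{(R)} & Y=\{y\in\Lambda_K\setminus\Lambda_L:y(a)\geq1/(2m)\text{ for all }a\}, & d=m-1, & \bar y=1.
\end{array}
\]
In both cases, $y(b)\leq\bar y$ on $Y$. By counting lattice points, there are constants $K_0\geq2L$ and $C_1\geq|\Lambda_L|$ such that for all $K\geq K_0$, $Y$ is disjoint from $\Lambda_L$ and $K^d/C_1\leq|Y|\leq C_1K^d$.

Let $K$ be the largest multiple of $L$ that satisfies the first inequality in
\begin{equation}\label{eq K}
K^{d+2}\leq\frac{\alpha\varphi}{64C_1c}<(2K)^{d+2}.
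\end{equation}
Since $c\leq\varepsilon/C$, we have $K\geq K_0$ for large $C$. The second inequality holds by maximality. Set
\[
\beta=\frac{\alpha}{2^{m+4}C_1},\qquad\eta=\frac\beta K,\qquad y^{\pm}=y\pm\eta(\mathbf e_b-\mathbf e_{b'})\quad\text{for }y\in Y.
\]
The points $y^\pm$ are mixed actions, and $\eta\leq y(b)$. In case (R), their coordinates are at least $1/(4m)$. Hence $D(y^\pm,y)\leq2\eta^2/\alpha$ in both cases. Also, (\ref{eq K}) gives $K^{d+2}\leq1/c$, so in both cases
\begin{equation}\label{eq signal}
\bar y/\eta^2\leq c^{-1/k}/\beta^2.
\end{equation}

The \textit{drill distribution} of $j\in J$ is uniform on $\Lambda_L$ with probability $\frac12$, and uniform on the $2|Y|$ points $y^\pm$ with probability $\frac12$. For $j\notin J$, it is uniform on $\Lambda_L$.

The \textit{candidate belief} predicts $y$ whenever the true mixed action is $y^+$ or $y^-$. It is correct whenever the true mixed action is in $\Lambda_L$. Step 6 verifies that it comes from strongly ML-optimal partitions. $\square$\bigskip

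\noindent\textbf{Step 2}: \textit{Blocks and tests.}\smallskip

\noindent Let $T$ be the largest integer for which $\psi:=\delta^{-T}-1\leq\rho/(4\sqrt n)$. For small $\gamma$, we have $T\geq1$ and $T\geq1/(C'\gamma)$.

Fix $\theta$ and drop it from the notation. Play starts in a \textit{main phase}, which consists of blocks of $T$ periods, indexed $t=0,\ldots,T-1$ within each block. In each period the public signal announces a profile $x_t$ of mixed actions, independently of the past, and the players follow it:
\begin{itemize}
\item With probability $1-\varphi$, $x_t$ is a pure profile drawn from a fixed lottery with expected payoff $v$. In this case, set $g_t=u(x_t)$.
\item With probability $\varphi$, the period is a drill, and each $x_{j,t}$ is drawn independently from $j$'s drill distribution. In this case, set $g_t=v$.
\end{itemize}
The expectation of $g_t$ is $v$.

For $j\in J$, let $X_t=\pm(\one\{a_{j,t}=b\}-y(b))$ if $x_{j,t}=y^\pm$, and let $X_t=0$ if $x_{j,t}\in\Lambda_L$. Define the event
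\[
E_j=\Big\{\sum_{t<T}X_t\leq T\varphi\eta/4\Big\}.
\]
Let $P$ denote true probabilities, and $\hat P$ probabilities under the candidate belief about $j$. Under either, the $X_t$ are i.i.d., and their law does not depend on how the other players act during the block. Their mean is $\varphi\eta/2$ under $P$ and $0$ under $\hat P$. Given $x_{j,t}=y^\pm$, their second moment is at most $y(b)+\eta+y(b)^2\leq3\bar y$. So their variance is at most $3\varphi\bar y/2$. By Chebyshev's inequality, (\ref{eq signal}) and (\ref{eq J}),
\begin{equation}\label{eq test}
\max\{P(E_j),\,1-\hat P(E_j)\}\leq\frac{24\bar y}{T\varphi\eta^2}\leq\frac{C'\gamma c^{-1/k}}{\varphi}\leq\frac{C'\varepsilon^2}{C\varphi}\leq\varphi
\end{equation}
for large $C$. In particular, $\hat P(E_j)\geq\frac12$. $\square$\bigskip

\noindent\textbf{Step 3}: \textit{Transitions.}\smallskip

\noindent At the end of a block, define the promise
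\begin{equation}\label{eq promise}
w_i=z_i+\frac{\gamma}{\delta^T}\sum_{t<T}\delta^t\Big[g_{i,t}-u_i(a_t)-\one\{x_{i,t}(a_{i,t})=0\}\Big]+\psi\,(z_i-v_i)\frac{\one_{E_{j(i)}}}{\hat P(E_{j(i)})}.
\end{equation}
The last term is zero for a player who is not exposed. Since $\gamma\delta^{-T}\sum_{t<T}\delta^t=\psi$, we have $|w_i-z_i|\leq4\psi$ after every sequence of actions. Therefore $\|w-z\|\leq\rho$.

A public lottery now ends the main phase with probability $\|w-z\|/\rho$. If it does, the players switch permanently to an equilibrium from Lemma \ref{lem grid} with payoff $z+\rho(w-z)/\|w-z\|$. Otherwise a new block begins, with promised value $z$. The mean promise after the lottery is $w$. The next public signal carries out this lottery and, independently, the next announcement. This defines $\sigma$ at every contingency. $\square$\bigskip

\noindent\textbf{Step 4}: \textit{Each $\sigma_i$ is a best reply to the candidate belief, and $\hat U_i=z_i$.}\smallskip

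\noindent After the main phase, only actions in $\Lambda_L$ are used. Beliefs are then correct, and Lemma \ref{lem grid} applies.

Within a block, (\ref{eq promise}) gives
\begin{align*}
\gamma\sum_{t<T}\delta^tu_i(a_t)+\delta^Tw_i={}&\delta^Tz_i+\gamma\sum_{t<T}\delta^tg_{i,t}+(1-\delta^T)(z_i-v_i)\frac{\one_{E_{j(i)}}}{\hat P(E_{j(i)})}\\
&-\gamma\sum_{t<T}\delta^t\one\{x_{i,t}(a_{i,t})=0\}.
\end{align*}
The first line of the right-hand side depends only on the announcements and on the actions of $j(i)\neq i$. The predicted actions of $j(i)$ depend only on the current announcement. So at any contingency in the block, nothing that $i$ does affects the subjective distribution of that line. The second line is maximized by staying in the support of the announced mixed actions, as $\sigma_i$ does.

At the start of the block, the maximized subjective expectation is
\[
\delta^Tz_i+(1-\delta^T)v_i+(1-\delta^T)(z_i-v_i)=z_i.
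\]
Thus, block by block, compliance attains the promised value and no strategy exceeds it. Promises are bounded and $\delta<1$, so the same holds over the infinite horizon. $\square$\bigskip

\noindent\textbf{Step 5}: \textit{The main phase has discounted weight at least $\frac12$, and $|U_i-v_i|\leq\varepsilon$.}\smallskip

\noindent On the true path, the bracket in (\ref{eq promise}) is zero outside drills, and at most one in absolute value during drills. By (\ref{eq test}), the true expectation of $|w_i-z_i|$ is at most $\psi\varphi+2\psi\varphi$. So the main phase ends after any given block with probability at most $3n\psi\varphi/\rho$. The expected discounted weight of the periods after the main phase is therefore at most
\[
\frac{3n\psi\varphi}{\rho}\sum_{l\geq1}\delta^{lT}=\frac{3n\varphi}{\rho}=\frac{3\varepsilon}{8}.
\]
In each period of the main phase, player $i$'s expected payoff is within $\varphi$ of $v_i$. Hence $|U_i-v_i|\leq\varphi+3\varepsilon/8\leq\varepsilon$. This holds in every state. $\square$\bigskip

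\noindent\textbf{Step 6}: \textit{The candidate belief is strongly ML-optimal.}\smallskip

\noindent For $j\in J$, take as clusters the single points of $\Lambda_L$ and the pairs $\{y^+,y^-\}$. These cover all the values of $\sigma_j$, in all states. The points $y^+$ and $y^-$ are used only in drills, with equal probabilities, so the mean of their cell is $y$. The partition therefore induces the candidate belief.

Distinct points of $\Lambda_K$ are at least $\sqrt2/K$ apart, and $\Lambda_L\subset\Lambda_K$. So values in different clusters are at least $\sqrt2(1-2\beta)/K\geq1/K=:s$ apart. By Step 5, every value has probability at least $p:=\varphi/(8C_1K^d)$. The first inequality in (\ref{eq K}) gives $\alpha ps^2\geq8c$.

A single point contributes no loss. A pair has probability at most $\varphi/(2|Y|)\leq C_1\varphi/(2K^d)$. By the second inequality in (\ref{eq K}), its contribution is at most
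\[
\frac{C_1\varphi}{2K^d}\cdot\frac{2\beta^2}{\alpha K^2}\leq\frac{2^{d+8}C_1^2\beta^2}{\alpha^2}\,c\leq c.
\]
So Lemma \ref{lem cluster} applies. For $j\notin J$, it applies to the single points of $\Lambda_L$, with $s=1/L$ and $p=\varphi/(2|\Lambda_L|)$, because $c\leq\varepsilon/C$. $\square$\bigskip

\noindent Steps 4--6 show that we have the required SMLEQ. If $v=z$, then $J$ is empty. Beliefs are then correct, and $U=\hat U=z$. $\blacksquare$\bigskip

\noindent{\large Proposition \ref{prop bound}}

\noindent Player $i$ can play a myopic best reply to $\hat\sigma_{-i}(h)$ at every $h$. This gives a subjective payoff of at least $\underline v_i(\theta)$ in every period, so $\hat U_i(\theta)\geq\underline v_i(\theta)$.

For the second claim, we may assume $r_i\leq1$, since payoffs lie in $[0,1]$. Then $c\leq\gamma^{m_j}$ for all $j\neq i$. Define
\[
\chi_j(h)=\sum_{b\in A_j}\frac{\big(\hat\sigma_j(b\mid h)-\sigma_j(b\mid h)\big)^2}{\sigma_j(b\mid h)+\gamma}.
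\]

\noindent\textbf{Step 1}: \textit{$\E\chi_j\leq C'\gamma r_i$ for every $j\neq i$.}\smallskip

\noindent Write $m=m_j$. Fix an action $b$ and a number $\tau\in[\gamma,2]$, and put $\xi=(c\tau)^{1/(m+1)}$. Since $c\leq\tau^m$, we have $\xi\leq\tau$.

Consider the layer $\{x\in\Delta(A_j):x(b)\leq\tau\}$. One coordinate ranges over an interval of length at most $\tau$, another $m-2$ range over $[0,1]$, and the last is determined by the others. So there is a set of $N\leq C'\tau/\xi^{m-1}$ mixed actions that comes within $\xi$ of every point of the layer.

Use the prediction rule that gives the nearest of these points when $\sigma_j(h)$ is in the layer, and gives $\hat\sigma_j(h)$ otherwise. It takes at most $|\Pi_j|+N$ values. By (\ref{eq rule}),
\begin{equation}\label{eq layer}
\E\Big[\|\hat\sigma_j-\sigma_j\|^2\,\one\{\sigma_j(b\mid h)\leq\tau\}\Big]\leq2cN+\xi^2\leq C'(c\tau)^{2/(m+1)}.
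\end{equation}

Let $\tau_l=2^l\gamma$ for $l\geq0$. For every $x\in[0,1]$,
\[
\frac1{x+\gamma}\leq\sum_{l:\,\tau_l\leq2}\frac{2}{\tau_l}\one\{x\leq\tau_l\},
\]
as we see by taking the smallest $l$ with $x\leq\tau_l$. Apply (\ref{eq layer}) to each $\tau_l$ and each $b$. Since $2/(m+1)\leq\frac23$, the resulting series is dominated by its first term:
\[
\E\chi_j\leq C'\sum_{l\geq0}\frac{(c\tau_l)^{2/(m+1)}}{\tau_l}\leq C'\frac{(c\gamma)^{2/(m+1)}}{\gamma}=C'\gamma\Big(\frac{c^{1/m}}{\gamma}\Big)^{2m/(m+1)}\leq C'\gamma r_i.\quad\square
\]

\noindent\textbf{Step 2}: \textit{Two accounting relations.}\smallskip

\noindent Let $W(h)\in[0,1]$ be $i$'s subjective continuation payoff at $h$. Let
\[
Q(h,a)=\gamma u_i(\theta,a)+\delta\int_0^1W(h,a,\omega)\,d\omega\in[0,1],
\]
and extend $Q(h,\cdot)$ multilinearly. Then $W(h)=Q(h,\sigma_i(h),\hat\sigma_{-i}(h))$. Define the one-step error
\[
e(h)=W(h)-Q(h,\sigma(h)),
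\]
and let $S(h)$ be the variance of $Q(h,a)$ when $a$ is drawn from the true profile $\sigma(h)$.

Let $h_t$ be the period-$t$ contingency on the true path. In expectation given $\theta$, $W(h_t)$ equals $e(h_t)+\gamma u_i(\theta,a_t)+\delta W(h_{t+1})$. Summing with weights $\delta^t$ gives $\hat U_i(\theta)-U_i(\theta)=\E[e\mid\theta]/\gamma$. Hence
\begin{equation}\label{eq sim}
\sum_\theta\mu(\theta)\,|\hat U_i(\theta)-U_i(\theta)|\leq\bar e:=\E|e|/\gamma.
\end{equation}

By convexity, $Q(h,a)^2\leq\gamma+\delta\int W(h,a,\omega)^2d\omega$. Also, $Q(h,\sigma(h))^2\geq W(h)^2-2|e(h)|$. So in expectation along the true path, $S(h_t)$ is at most
\[
\gamma+\delta W(h_{t+1})^2-W(h_t)^2+2|e(h_t)|.
\]
Summing with weights $\gamma\delta^t$, the terms in $W^2$ telescope, and we obtain
\begin{equation}\label{eq var}
\E S\leq\gamma(1+2\bar e).\quad\square
\end{equation}

\noindent\textbf{Step 3}: \textit{Completing the proof.}\smallskip

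\noindent Fix $h$, and let $\nu_j=\hat\sigma_j(h)-\sigma_j(h)$. Expand $e(h)$ multilinearly in $(\nu_j)_{j\neq i}$. The terms that contain two or more of these vectors total at most $C'\sum_{j\neq i}\|\nu_j\|^2\leq C'\sum_{j\neq i}\chi_j$ in absolute value.

The coordinates of $\nu_j$ sum to zero. So the term that contains only $\nu_j$ equals $\sum_b\nu_j(b)f_j(b)$, where
\[
f_j(b)=Q(h,b,\sigma_{-j}(h))-Q(h,\sigma(h)).
\]
We have $|f_j|\leq1$. We also have $\sum_b\sigma_j(b\mid h)f_j(b)^2\leq S(h)$, because the left-hand side is the variance of a conditional expectation of $Q$. By the Cauchy--Schwarz inequality, this term is at most $\sqrt{\chi_j(S+m_j\gamma)}$ in absolute value.

Take expectations, apply Cauchy--Schwarz again, and use Step 1 and (\ref{eq var}):
\[
\bar e\leq C'\sqrt{r_i(1+\bar e)}+C'r_i.
\]
Since $\bar e$ is finite and $r_i\leq1$, it follows that $\bar e\leq C\sqrt{r_i}$ for a suitable constant $C$. Now use (\ref{eq sim}). $\blacksquare$\bigskip

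\noindent{\large Theorem \ref{thm main}}

\noindent Every equilibrium payoff lies in $F$. Suppose all $r_i\to\infty$. Fix a $\rho$-interior point $z$, and any $\varepsilon\in(0,1)$. Far enough along the sequence, Proposition \ref{prop construct} applies to all $v\in F$ simultaneously. This proves $(ii)$.

Suppose all $r_i\to0$. By Proposition \ref{prop bound} and the compactness of $F$, every limit point of MLEQ payoffs lies in $F^*$. Conversely, $F^*$ is compact and convex and has an interior point. So for every $\varepsilon>0$, it has a finite $\varepsilon$-dense set of interior points, and these are $\rho$-interior for a common $\rho>0$. By Proposition \ref{prop construct} with $v=z$, they are all eventually SMLEQ payoffs. This proves $(i)$. $\blacksquare$\bigskip

\noindent{\large Proposition \ref{prop linear}}

\noindent Let $\zeta$ be the discounted frequency of profiles other than $a^*$ in an MLEQ. Then $\|U-u(a^*)\|\geq\zeta d_0$, where $d_0>0$ is the distance from $u(a^*)$ to the convex hull of the other profiles' payoffs.

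Some player $i$ has a strictly profitable deviation from $a^*$. So there is $\zeta_0\in(0,1)$ such that $a_i^*$ is not a myopic best reply whenever each opponent $j$ plays $a_j^*$ with probability above $1-\zeta_0$.

Suppose $\zeta<\min\{c,\zeta_0\}$. Always predicting $a_j^*$ has expected loss at most $\E(1-\sigma_j(a_j^*\mid h))^2\leq\zeta<c$. By (\ref{eq rule}), every $\Pi_j$ has a single cell. Its prediction puts probability at least $1-\zeta$ on $a_j^*$. Beliefs are then independent of history, so player $i$ best-replies myopically and never plays $a_i^*$. This gives $\zeta=1$, a contradiction. Hence $\zeta\geq\min\{c,\zeta_0\}\geq\zeta_0c$, and we can take $\kappa=\zeta_0d_0$. $\blacksquare$\bigskip

\noindent{\large Theorem \ref{thm loss}}

\noindent Case (R) above establishes Proposition \ref{prop construct} for every regular loss. The proof of Theorem \ref{thm main} uses only Propositions \ref{prop construct} and \ref{prop bound}. So it remains to prove Proposition \ref{prop bound} for cross-entropy. The inequality $\hat U_i\geq\underline v_i$ holds as before. We may again assume $r_i\leq1$, so that $c\leq1$.\bigskip

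\noindent\textbf{Step 1}: \textit{$\E D(\sigma_j,\hat\sigma_j)\leq C'c^{2/(m_j+1)}$.}\smallskip

\noindent Write $m=m_j$, and fix an integer $K\geq1$. Given a mixed action $x$, let $\ell_a=\lfloor K\sqrt{x(a)}\rfloor+1$ and $q(a)=\ell_a^2/\|\ell\|^2$. Taking square roots coordinatewise, we have $\|\ell/K-\sqrt x\|\leq\sqrt m/K$ and $K\leq\|\ell\|\leq K+\sqrt m$. It follows that
\[
\|\sqrt q-\sqrt x\|\leq2\sqrt m/K\qquad\text{and}\qquad\sqrt{x(a)}\leq(1+\sqrt m)\sqrt{q(a)}.
\]
Therefore
\[
D(x,q)\leq\sum_a\frac{(x(a)-q(a))^2}{q(a)}\leq(2+\sqrt m)^2\,\|\sqrt q-\sqrt x\|^2\leq\frac{C'}{K^2}.
\]

Each vector $\ell$ that arises corresponds to a different unit cube $\prod_a[\ell_a-1,\ell_a)$, and this cube meets the sphere of radius $K$. All such cubes lie within $\sqrt m$ of the sphere. By comparing volumes, there are at most $C'K^{m-1}$ of them. Applying (\ref{eq rule}) to the rule $x\mapsto q$, the expected loss of $\Pi_j$ is at most $C'(cK^{m-1}+K^{-2})$. Take $K=\lceil c^{-1/(m+1)}\rceil$. $\square$\bigskip

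\noindent\textbf{Step 2}: \textit{Completing the proof.}\smallskip

\noindent Draw a final date $t$ with probability $\gamma\delta^t$, independently of play. Record the state and everything that happens up to and including that date. Let $P$ and $\hat P$ be the laws of this record under $\sigma$ and under $(\sigma_i,\hat\sigma_{-i})$, respectively. Then $U_i(\theta)$ and $\hat U_i(\theta)$ are the corresponding expectations, given $\theta$, of $i$'s stage payoff at the final date.

Period $t$ is included in the record with probability $\delta^t$. By the chain rule and Step 1, the relative entropy of $P$ with respect to $\hat P$ is
\[
\frac1\gamma\sum_{j\neq i}\E D(\sigma_j,\hat\sigma_j)\leq C'r_i.
\]
The state has the same distribution under both laws. So $\sum_\theta\mu(\theta)|U_i(\theta)-\hat U_i(\theta)|$ is at most the total variation distance between them. By Pinsker's inequality, this is at most $C'\sqrt{r_i}$. $\blacksquare$

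\end{document}
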